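\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\M}{{\bf M}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{A short proof of Markov uniqueness for\\ matrix-valued Bessel processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markov uniqueness for Larsson's matrix-valued Bessel processes rests on a density theorem. On the set of real square matrices with positive determinant, test functions with a Neumann boundary condition are dense in the Sobolev space with weight $(\det x)^{\delta-1}$, and for $\delta\ge2$ test functions supported in the interior suffice. This note gives a short elementary proof, for every $\delta>0$ and in every dimension. One cutoff in a singular value removes all non-smooth points of the boundary. Near the rest of the boundary, a function is approximated by making it constant along the gradient lines of the determinant. Neither Muckenhoupt weights nor extension theorems are used. The capacity and $A_p$ theorems on which the original proof depends are also recovered, each in a few lines.
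\end{abstract}

\section{Introduction and preliminaries}

Bru's Wishart processes~\cite{Bru} are matrix versions of the squared Bessel processes. A matrix version of the Bessel processes themselves, which $x\mapsto x^\top x$ turns into Wishart processes, was found by Larsson~\cite{Larsson}. Let $\M^d$ denote the real $d\times d$ matrices, with inner product $x\bullet y=\tr(x^\top y)$ and norm $\|\cdot\|$. For a parameter $\delta>0$, the state space, its interior, and the symmetrizing measure are
\[
E=\{x:\det x\ge0\},\qquad \Omega=\{x:\det x>0\},\qquad m(dx)=|\det x|^{\delta-1}dx,
\]
and the generator is an extension of
\[
\Lcal f=\frac12\Delta f+\frac{\delta-1}{2}\,x^{-\top}\bullet\nabla f,\qquad
f\in\Dcal=\{f\in C^2_c(E): x^{-\top}\bullet\nabla f\text{ is bounded on }\Omega\}.
\]
The central result of~\cite{Larsson} says that $\Dcal$ is dense in the weighted Sobolev space $W^{1,2}(\Omega,m)$, and that for $\delta\ge2$ one can make do with functions of compact support in~$\Omega$. It follows that $(\Lcal,\Dcal)$ is Markov unique. Our purpose is to give a simpler proof of these statements (Theorem~\ref{T:main} and Corollary~\ref{C:MU}).

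The original proof, which is the only one we know of, has four steps. First, the manifolds of matrices of a given low rank are shown to have zero capacity, by means of tubular neighborhoods and a perturbation bound for determinants; the value $\delta=2$ needs a separate construction. Second, a quantitative analysis of the Gram--Schmidt procedure shows that $|\det x|^{\delta-1}$ is a Muckenhoupt $A_2$ weight for $0<\delta<2$. Third, Chua's extension theorem~\cite{Chua} and mollification in $A_2$-weighted spaces produce approximations that are smooth up to the boundary. Fourth, their normal derivatives are corrected.

We keep Larsson's plan of first discarding the low-rank matrices and then working near the smooth part of~$\partial E$. For the first step we cut off in a single singular value. This is a globally Lipschitz function whose distribution under $m$ is easy to bound, so all ranks are handled together. The other three steps are replaced by one substitution. In coordinates $(y,t)$, where $t=\det x$ and $y$ labels the gradient lines of the determinant, we replace $t$ by a smooth version of $\max(t,\eps)$. The new function only uses values from the interior, so it is smooth up to the boundary. It does not depend on $t$ near the boundary, so it lies in~$\Dcal$. Integrating against $d\eps/\eps$ shows that the error is small for suitable~$\eps$ (Lemma~\ref{L:freeze}).

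The tools have precedents. Passing from a volume bound to zero capacity with logarithmic cutoffs is classical; see~\cite[Section~4]{RS} for capacity estimates of this type in connection with Markov uniqueness. On a half-space with a power weight, density theorems for functions whose normal derivative vanishes near the boundary can be found in~\cite[Section~4.2]{MNS} and~\cite[Lemma~3.4]{LLRV}. Lemma~\ref{L:freeze} is an elementary first order result of the same kind. Approximation with Neumann conditions on stratified sets, including~$E$, is studied by Drusvyatskiy and Larsson~\cite{DL}. As noted in~\cite[Section~4]{Larsson}, their results lead from $C^2_c(E)$ to~$\Dcal$, which leaves the passage from $W^{1,2}(\Omega,m)$ to $C^2_c(E)$. For related density questions on subanalytic manifolds, see~\cite{Valette}. None of these results is used below.

We use the following notation and textbook facts.

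\begin{itemize}
\item $C^k_c(E)$ consists of the restrictions to $E$ of functions in $C^k_c(\M^d)$. The boundary $\partial E=\{\det=0\}$ is a nullset, so $L^2(E,m)=L^2(\Omega,m)$. The inner product of this space is written $\langle\cdot,\cdot\rangle$. We fix a smooth nondecreasing function $\eta$ on $\R$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$.

\item The gradient $\nabla\det(x)$ is the matrix of cofactors of $x$. It vanishes exactly when $x$ has rank at most $d-2$, and it equals $(\det x)\,x^{-\top}$ on~$\Omega$.

\item $W=W^{1,2}(\Omega,m)$ is the Hilbert space of weakly differentiable functions on $\Omega$ with
\[
\|f\|_W^2=\int_\Omega\big(f^2+\|\nabla f\|^2\big)\,dm<\infty.
\]
Bounded functions with bounded support are dense in $W$: truncate $f$ at the levels $\pm n$ and multiply by $1-\eta(\|x\|/n)$. The space $C^\infty(\Omega)\cap W$ is dense too. This is the Meyers--Serrin theorem~\cite{MS}, whose proof is unaffected by a weight that is continuous and positive on~$\Omega$. Namely, take a locally finite partition of unity $(\psi_j)_{j\ge1}\subset C^\infty_c(\Omega)$, mollify each $\psi_jf$ with an error of at most $2^{-j}\eps$, keeping the supports locally finite, and add up.

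\item The singular values of $x$ are $\sigma_1(x)\ge\dots\ge\sigma_d(x)\ge0$, and their product is $|\det x|$. By the min--max principle each $\sigma_i$ is $1$-Lipschitz. We need the classical formula for integration in these variables; see for instance~\cite[Proposition~4.1.3]{AGZ}.

\begin{lemma}\label{L:svd}
There is a constant $c_d\in(0,\infty)$ such that, for every measurable $F\ge0$,
\[
\int_{\M^d}F(\sigma_1(x),\dots,\sigma_d(x))\,dx=c_d\int_{s_1>\dots>s_d>0}F(s)\prod_{i<j}(s_i^2-s_j^2)\,ds.
\]
\end{lemma}

The product is the Jacobian of the singular value decomposition $O_1\Diag(s)O_2^\top$. Infinitesimal rotations $O_1,O_2$ by angles $a,b$ in the $(i,j)$-plane change the entries $(i,j)$ and $(j,i)$ by $as_j-bs_i$ and $bs_j-as_i$, and this linear function of $(a,b)$ has determinant $s_j^2-s_i^2$.
\end{itemize}

Section~\ref{S:main} contains the whole proof of the density theorem. Sections~\ref{S:cap} and~\ref{S:Ap} give short proofs of the capacity and Muckenhoupt theorems of~\cite{Larsson}; nothing else depends on them. The standard passage from density to Markov uniqueness is written out in Appendix~\ref{A:MU}.

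\section{Density and uniqueness}\label{S:main}

The following is \cite[Theorem~4.1]{Larsson}.

\begin{theorem}\label{T:main}
Let $d\ge1$.
\begin{enumerate}
\item If $0<\delta<2$, then $\Dcal$ is dense in $W^{1,2}(\Omega,m)$.
\item If $\delta\ge2$, then $C^\infty_c(\Omega)$ is dense in $W^{1,2}(\Omega,m)$.
\end{enumerate}
\end{theorem}

Since $C^\infty_c(\Omega)\subset\Dcal\subset C^1_c(E)$, the last two spaces are dense for all $\delta>0$. As shown in Appendix~\ref{A:MU}, this gives \cite[Corollaries~4.2 and~4.3]{Larsson}:

\begin{corollary}[Markov uniqueness]\label{C:MU}
For each $\delta>0$, exactly one symmetric sub-Markovian strongly continuous contraction semigroup on $L^2(E,m)$ has a generator that extends $(\Lcal,\Dcal)$. Its Dirichlet form is $\Ecal(f,g)=\frac12\int_\Omega\nabla f\bullet\nabla g\,dm$ with domain $W^{1,2}(\Omega,m)$, and $C^1_c(E)$ is dense in this domain.
\end{corollary}

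We begin the proof of the theorem with a volume bound.

\begin{lemma}\label{L:vol}
Let $\delta>0$ and $B=\{x:\|x\|\le R\}$. Then $m(B)<\infty$, and there is a constant $C$ such that for all $\eps>0$,
\[
m(B\cap\{\sigma_d\le\eps\})\le C\eps^{\delta}
\qquad\text{and, if $d\ge2$,}\qquad
m(B\cap\{\sigma_{d-1}\le\eps\})\le C\eps^{2+2\delta}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:svd} we have to integrate $\prod_is_i^{\delta-1}\prod_{i<j}(s_i^2-s_j^2)$ over a subset of $\{R\ge s_1>\dots>s_d>0\}$. Each difference is at most $R^2$, and $\int_0^rs^{\delta-1}ds=r^\delta/\delta$. This gives $m(B)<\infty$ and the first bound. In the second, both $s_{d-1}$ and $s_d$ are at most $\eps$. Each contributes a factor $\eps^\delta$, and in addition $s_{d-1}^2-s_d^2\le\eps^2$.
\end{proof}

With the convention $\sigma_0\equiv1$, define
\[
\rho=\begin{cases}\sigma_{d-1}&\text{if }0<\delta<2,\\ \sigma_d&\text{if }\delta\ge2,\end{cases}
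\qquad\qquad\Gamma=\{\rho=0\}.
\]
Thus $\Gamma$ is the set of matrices of rank at most $d-2$ in the first case, and $\Gamma=\partial E$ in the second. In both cases $m(B\cap\{\rho\le\eps\})\le C\eps^2$ for $0<\eps\le1$. The Lipschitz functions
\[
\chi_n=\min\big\{1,\ (1+n^{-1}\log\rho)^+\big\},\qquad n\ge1,
\]
vanish on $\{\rho\le e^{-n}\}$ and tend to one off $\Gamma$. Almost everywhere, $\|\nabla\chi_n\|$ is at most $1/(n\rho)$ on $\{e^{-n}<\rho\le1\}$ and is zero outside this set. Splitting the set into the shells $\{e^{-j}<\rho\le e^{1-j}\}$ gives
\begin{equation}\label{eq:cutoff}
\int_B\|\nabla\chi_n\|^2\,dm\le\sum_{j=1}^n\frac{e^{2j}}{n^2}\,m\big(B\cap\{\rho\le e^{1-j}\}\big)\le\frac{Ce^2}{n}.
\end{equation}

\begin{lemma}\label{L:reduce}
The functions in $C^\infty(\Omega)\cap W$ that vanish outside a compact subset of $\M^d\setminus\Gamma$ are dense in $W$.
\end{lemma}

\begin{proof}
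Let $f\in W$ be bounded with bounded support. We have
\[
\nabla(f-\chi_nf)=(1-\chi_n)\nabla f-f\nabla\chi_n,
\]
so $\chi_nf\to f$ in $W$ by dominated convergence and~\eqref{eq:cutoff}. We may therefore assume that $f$ vanishes outside a compact set $K\subset\M^d\setminus\Gamma$. Choose $\psi\in C^\infty_c(\M^d\setminus\Gamma)$ equal to one on $K$, and $g_n\in C^\infty(\Omega)\cap W$ with $g_n\to f$. Then $\psi g_n\to\psi f=f$ in~$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}{\rm(ii)}]
Here $\Gamma=\partial E$, so the functions in Lemma~\ref{L:reduce} belong to $C^\infty_c(\Omega)$.
\end{proof}

For part~(i) we use the substitution described in the introduction. For functions $u(y,t)$ on the half-space $H=\R^k\times(0,\infty)$, $k\ge0$, write
\[
\|u\|_*^2=\int_H\big(u^2+|\nabla u|^2\big)\,t^{\delta-1}\,dy\,dt.
\]
(If $k=0$ there is no variable $y$.) Put $\phi(r)=1+(r-1)\eta(r)$. Then $\phi\ge1$ is smooth, $\phi(r)=1$ for $r\le1$, and $\phi(r)=r$ for $r\ge2$. Given $u\in C^\infty(H)$ and $\eps>0$, define
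\begin{equation}\label{eq:freeze}
u_\eps(y,t)=u\big(y,\eps\phi(t/\eps)\big).
\end{equation}
This function is smooth on all of $\R^{k+1}$, is independent of $t$ for $t\le\eps$, and agrees with $u$ for $t\ge2\eps$.

\begin{lemma}\label{L:freeze}
If $\delta>0$, $u\in C^\infty(H)$ and $\|u\|_*<\infty$, then $\liminf_{\eps\downarrow0}\|u-u_\eps\|_*=0$.
\end{lemma}

\begin{proof}
Let $G(t)=\int_{\R^k}(u^2+|\nabla u|^2)(y,t)\,dy$, so that $\int_0^\infty G(t)t^{\delta-1}dt=\|u\|_*^2$. With $L=\sup|\phi'|\ge1$, the chain rule gives
\[
\|u-u_\eps\|_*^2\le2\int_0^{2\eps}G(t)\,t^{\delta-1}dt+2L^2J(\eps),
\]
where
\[
J(\eps)=\int_0^{2\eps}G\big(\eps\phi(t/\eps)\big)\,t^{\delta-1}dt=\eps^\delta\int_0^2G\big(\eps\phi(r)\big)\,r^{\delta-1}dr.
\]
The first term of the bound tends to zero with $\eps$. For the second, Tonelli's theorem and the substitution $s=\eps\phi(r)$ at fixed $r$ yield
\[
\int_0^\infty J(\eps)\,\frac{d\eps}{\eps}=\int_0^2\frac{r^{\delta-1}}{\phi(r)^\delta}\,dr\int_0^\infty G(s)\,s^{\delta-1}ds\le\frac{2^\delta}{\delta}\,\|u\|_*^2<\infty.
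\]
As $1/\eps$ is not integrable at zero, $\liminf_{\eps\downarrow0}J(\eps)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}{\rm(i)}]
Off $\Gamma$ we have $\nabla\det\ne0$. Hence $\partial E\setminus\Gamma$ is a smooth hypersurface, and the vector field $V=\nabla\det/\|\nabla\det\|^2$ is smooth on $\M^d\setminus\Gamma$ and normal to this hypersurface. Near a given point of the hypersurface, parametrize it by $y\in\R^{d^2-1}$, and let $t\mapsto\Psi(y,t)$ be the integral curve of $V$ that starts at the point with parameter~$y$. Since $V\bullet\nabla\det=1$, we have
\begin{equation}\label{eq:chart}
\det\Psi(y,t)=t,\qquad\partial_t\Psi=V\circ\Psi.
\end{equation}
By the inverse function theorem, $\Psi$ maps a small open cylinder $Y\times(-a,a)$ diffeomorphically onto a neighborhood $U$ of the given point, and $\Psi$ and $\Psi^{-1}$ have bounded first derivatives. By~\eqref{eq:chart}, $U\cap\Omega$ corresponds to $Y\times(0,a)$, and the weight becomes $t^{\delta-1}$. So for $g\in C^\infty(\Omega)$ vanishing outside a compact subset of $U$,
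\begin{equation}\label{eq:equiv}
C^{-1}\|g\circ\Psi\|_*\le\|g\|_W\le C\|g\circ\Psi\|_*.
\end{equation}
Here $g\circ\Psi$ is extended by zero to $H$, and $C$ depends only on $\Psi$.

It suffices to approximate a function $f$ as in Lemma~\ref{L:reduce}, vanishing outside a compact set $K\subset\M^d\setminus\Gamma$. The set $K\cap E$ is covered by $\Omega$ and finitely many of the neighborhoods~$U$. By a smooth partition of unity, and because $C^\infty_c(\Omega)\subset\Dcal$, we may assume that $K$ lies in one such~$U$. Then $u=f\circ\Psi$ is smooth on $H$, has $\|u\|_*<\infty$, and vanishes outside $Y'\times(0,a']$ for some compact $Y'\subset Y$ and some $a'\in(0,a)$.

For $2\eps<a'$, let $f_\eps=u_\eps\circ\Psi^{-1}$ on $E\cap U$ and $f_\eps=0$ on $E\setminus U$, with $u_\eps$ given by~\eqref{eq:freeze}. The function $u_\eps\circ\Psi^{-1}$ is smooth on all of $U$, and $f_\eps$ is supported in the compact set $\Psi(Y'\times[0,a'])\subset U$. Hence $f_\eps\in C^\infty_c(E)$. At a point $x=\Psi(y,t)$ of $\Omega$, \eqref{eq:chart} gives
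\[
x^{-\top}\bullet\nabla f_\eps(x)=\frac{\|\nabla\det(x)\|^2}{t}\,\partial_tu_\eps(y,t).
\]
This vanishes for $t\le\eps$ and is therefore bounded, so $f_\eps\in\Dcal$. Finally, \eqref{eq:equiv} and Lemma~\ref{L:freeze} show that $\liminf_{\eps\downarrow0}\|f-f_\eps\|_W=0$.
\end{proof}

\begin{remark}
The proof shows slightly more: $\Dcal$ can be replaced by the smaller space of all $f\in C^\infty_c(E)$ for which $x^{-\top}\bullet\nabla f$ vanishes identically near~$\partial E$.
\end{remark}

\section{The capacity of the low-rank matrices}\label{S:cap}

For $S\subset\M^d$, let ${\rm Cap}(S)$ be the infimum of the squared norm $\int_{\M^d}(f^2+\|\nabla f\|^2)\,dm$ over the weakly differentiable functions $f$ on $\M^d$ with $f\ge1$ near $S$. The cutoffs $\chi_n$ immediately give \cite[Theorem~5.1]{Larsson}.

\begin{theorem}\label{T:cap}
The set of matrices of rank at most $d-2$ has zero capacity for every $\delta>0$. For $\delta\ge2$, so does the set of all singular matrices.
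\end{theorem}

\begin{proof}
We must show that ${\rm Cap}(\Gamma)=0$. Let $(\zeta_j)_{j\ge1}\subset C^\infty_c(\M^d)$ be a locally finite partition of unity, and let $\eps>0$. By~\eqref{eq:cutoff} and dominated convergence, there are indices $n_j$ such that $\zeta_j(1-\chi_{n_j})$ has norm at most $2^{-j}\eps$. The sum of these functions is locally Lipschitz, equals one near $\Gamma$, and has norm at most~$\eps$.
\end{proof}

\begin{remark}
In \cite[Section~5]{Larsson} the measure of a tube is estimated by raising an upper bound for $|\det x|$ to the power $\delta-1$. That step gives an inequality in the required direction only for $\delta\ge1$. Lemma~\ref{L:vol} covers $0<\delta<1$ as well.
\end{remark}

\section{The Muckenhoupt property}\label{S:Ap}

Although we did not need \cite[Theorem~6.1]{Larsson}, it too has a short proof. All that matters is that the determinant is affine in each entry, and the result of~\cite{Larsson} is the case $P=\det$, $N=d^2$ below. For a general polynomial of degree $k$, the estimates of Ricci and Stein~\cite{RicciStein} give the $A_p$ property in the range $-1<k\alpha<p-1$. Averaging one variable at a time is a standard device in the theory of weights on rectangles; see~\cite[Chapter~IV]{GR}. We write $v_S$ for the Lebesgue average of a function $v$ over a set~$S$.

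\begin{theorem}\label{T:Ap}
Let $P\not\equiv0$ be a real polynomial on $\R^N$ of degree at most one in each variable, and let $w=|P|^\alpha$. The following bounds hold for all balls $B$.
\begin{enumerate}
\item If $-1<\alpha\le0$, then $w_B\le C\inf_Bw$, where $C=C(N,\alpha)$.
\item If $p>1$ and $-1<\alpha<p-1$, then $w_B\,\big((w^{-1/(p-1)})_B\big)^{p-1}\le C$, where $C=C(N,\alpha,p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): We may assume $\alpha<0$, and we set $0^\alpha=\infty$ and $c=2/(1+\alpha)$. For an affine function $\ell$ on a nondegenerate compact interval $I$ we claim that
\begin{equation}\label{eq:1d}
(|\ell|^\alpha)_I\le c\,|\ell(s)|^\alpha,\qquad s\in I.
\end{equation}
This is clear if $\ell$ is constant. Otherwise, by homogeneity and an affine change of variable, we may take $\ell(t)=t$ and $I=[a,1]$ with $-1\le a<1$. The right side is then at least~$c$. If $a\ge0$, the left side is at most $\int_0^1t^\alpha dt=c/2$, because $t^\alpha$ decreases. If $a<0$, it is at most $\int_{-1}^1|t|^\alpha dt=c$. This proves~\eqref{eq:1d}.

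Now let $Q$ be the axis-parallel cube circumscribed about $B$, and let $z\in B$. By~\eqref{eq:1d}, the average of $w(x_1,\dots,x_N)$ as $x_1$ runs over the first side of $Q$ is at most $c\,w(z_1,x_2,\dots,x_N)$. Averaging in $x_2,\dots,x_N$ in turn gives $w_Q\le c^Nw(z)$. The ratio of the volumes of $Q$ and $B$ depends only on $N$, so (i) follows.

(ii): Put $v=w^{-1/(p-1)}$. If $\alpha\le0$, combine (i) with $(v_B)^{p-1}\le1/\inf_Bw$. If $\alpha>0$, then (i) applies to $v$ and gives $(v_B)^{p-1}\le C/\sup_Bw$, while $w_B\le\sup_Bw$.
\end{proof}

\appendix

\section{From density to Markov uniqueness}\label{A:MU}

In~\cite{Larsson}, Markov uniqueness is deduced from Theorem~\ref{T:main} by quoting a criterion of Eberle~\cite[Corollary~3.2]{Eberle}. For completeness we give a direct proof. It is the usual argument for the maximality of the Neumann form; compare \cite[Section~3.3]{FOT} and \cite[Proposition~2.1]{Robinson}.

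\begin{proof}[Proof of Corollary~\ref{C:MU}]
{\it Step 1: Integration by parts and existence.} On $\Omega$ we have $2w\Lcal f={\rm div}(w\nabla f)$, where $w=(\det x)^{\delta-1}$. Let $u\in W$, $f\in\Dcal$ and $\eta_\eps=\eta(\det x/\eps)$. The vector field $\eta_\eps w\nabla f$ is $C^1$ with compact support in $\Omega$, so
\[
\int_\Omega\eta_\eps\,\nabla u\bullet\nabla f\,dm=-2\int_\Omega\eta_\eps\,u\,\Lcal f\,dm-\int_\Omega u\,\frac{\det x}{\eps}\,\eta'\Big(\frac{\det x}{\eps}\Big)\,x^{-\top}\bullet\nabla f\,dm.
\]
The last integrand is supported in a fixed bounded set, is dominated by a multiple of $|u|$, and tends to zero pointwise as $\eps\downarrow0$. Hence
\begin{equation}\label{eq:ibp}
\Ecal(u,f)=-\langle u,\Lcal f\rangle,\qquad u\in W,\ f\in\Dcal.
\end{equation}
The form $(\Ecal,W)$ is densely defined and closed, and it does not increase under $u\mapsto\min\{1,u^+\}$. It is thus a Dirichlet form, and by~\eqref{eq:ibp} its generator $\Acal_0$ extends $(\Lcal,\Dcal)$.

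{\it Step 2: Resolvents of test functions lie in $W$.} Let $(T_t)$ be any semigroup as in the statement, with self-adjoint generator $\Acal$. Fix $g\in C^\infty_c(\Omega)$ and let $u=(1-\Acal)^{-1}g=\int_0^\infty e^{-t}T_tg\,dt$. Then $u$ is bounded, and
\begin{equation}\label{eq:res}
\langle u,f-\Lcal f\rangle=\langle g,f\rangle,\qquad f\in\Dcal.
\end{equation}
In particular $u-\Lcal u=g$ in the sense of distributions on $\Omega$. This equation is elliptic with smooth coefficients, so interior regularity gives $u\in C^\infty(\Omega)$, and $\Lcal u=u-g=\Acal u$. Put
\[
q_t=t^{-1}\big(T_t(u^2)-2uT_tu+u^2\big).
\]
For every constant $c$ we have $2cu-u^2\le c^2$, and hence $2cT_tu-T_t(u^2)\le c^2$ almost everywhere. Outside a single nullset this holds for all rational $c$, and so for all real~$c$. The choice $c=u(x)$ shows that $q_t\ge0$. Symmetry and the sub-Markov property also give $\int T_t(u^2)\,dm\le\int u^2\,dm$. For $\psi\in C^\infty_c(\Omega)$ with $0\le\psi\le1$, it follows that
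\[
\Big\langle\frac{T_t\psi-\psi}{t},u^2\Big\rangle-2\Big\langle\psi u,\frac{T_tu-u}{t}\Big\rangle
=\int_\Omega\psi q_t\,dm\le\int_\Omega q_t\,dm\le2\Big\langle u,\frac{u-T_tu}{t}\Big\rangle.
\]
Let $t\downarrow0$. Since $\Lcal(u^2)-2u\Lcal u=\|\nabla u\|^2$, we obtain
\[
\int_\Omega\psi\,\|\nabla u\|^2\,dm=\langle\Lcal\psi,u^2\rangle-2\langle\psi u,\Lcal u\rangle\le-2\langle u,\Acal u\rangle.
\]
The bound does not depend on $\psi$, so $u\in W$.

{\it Step 3: Uniqueness.} By~\eqref{eq:ibp} and~\eqref{eq:res}, $\langle u,f\rangle+\Ecal(u,f)=\langle g,f\rangle$ for all $f\in\Dcal$. Theorem~\ref{T:main} extends this to all $f\in W$, which means that $u=(1-\Acal_0)^{-1}g$. The two resolvents thus agree on the dense subspace $C^\infty_c(\Omega)$ of $L^2(E,m)$, and $\Acal=\Acal_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ}
G.~W. Anderson, A.~Guionnet, and O.~Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, 2010.

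\bibitem{Bru}
M.-F. Bru, \emph{Wishart processes}, J. Theoret. Probab. \textbf{4} (1991), 725--751.

\bibitem{Chua}
S.-K. Chua, \emph{Extension theorems on weighted Sobolev spaces}, Indiana Univ. Math. J. \textbf{41} (1992), 1027--1076.

\bibitem{DL}
D.~Drusvyatskiy and M.~Larsson, \emph{Approximating functions on stratified sets}, Trans. Amer. Math. Soc. \textbf{367} (2015), 725--749; arXiv:1207.5258.

\bibitem{Eberle}
A.~Eberle, \emph{Uniqueness and non-uniqueness of semigroups generated by singular diffusion operators}, Lecture Notes in Mathematics, vol. 1718, Springer, 1999.

\bibitem{FOT}
M.~Fukushima, Y.~Oshima, and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GR}
J.~Garc\'{\i}a-Cuerva and J.~L. Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, 1985.

\bibitem{Larsson}
M.~Larsson, \emph{Matrix-valued Bessel processes}, Electron. J. Probab. \textbf{20} (2015), 1--29; arXiv:1212.4986.

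\bibitem{LLRV}
N.~Lindemulder, E.~Lorist, F.~Roodenburg, and M.~Veraar, \emph{Functional calculus on weighted Sobolev spaces for the Laplacian on the half-space}, arXiv:2406.03297.

\bibitem{MNS}
G.~Metafune, L.~Negro, and C.~Spina, \emph{Anisotropic Sobolev spaces with weights}, arXiv:2112.01791.

\bibitem{MS}
N.~G. Meyers and J.~Serrin, \emph{$H=W$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{51} (1964), 1055--1056.

\bibitem{RicciStein}
F.~Ricci and E.~M. Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals. I. Oscillatory integrals}, J. Funct. Anal. \textbf{73} (1987), 179--194.

\bibitem{Robinson}
D.~W. Robinson, \emph{Uniqueness of diffusion operators and capacity estimates}, arXiv:1311.5281.

\bibitem{RS}
D.~W. Robinson and A.~Sikora, \emph{Markov uniqueness of degenerate elliptic operators}, arXiv:0912.4536.

\bibitem{Valette}
G.~Valette, \emph{Density of Neumann regular smooth functions in Sobolev spaces of subanalytic manifolds}, arXiv:2602.12007.

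\end{thebibliography}

\end{document}
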